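\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newcounter{numero}
\newcommand{\enonce}[2]{\par\noindent\refstepcounter{numero}\label{#2}{\bf #1 \thenumero.---}\ }
\newcommand{\partie}[1]{\par\vskip 7mm\noindent{\large\bf #1}\par\nobreak}
\newcommand{\souspartie}[1]{\par\vskip 3mm\noindent{\bf #1}\par\nobreak}
\newcommand{\fin}{\hfill$\Box$\par}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ks}{k^{\rm sep}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathscr C}}

\begin{document}

\begin{center}
{\LARGE On an elementary solution
\vskip 2mm
of the regular weak inverse Galois problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\centerline{\bf R\'esum\'e}
{\small Nous red\'emontrons en une page un th\'eor\`eme de Deschamps et Legrand : sur un corps $k$ quelconque, tout groupe fini est le groupe d'automorphismes d'une extension finie s\'eparable de $k(T)$, r\'eguli\`ere sur $k$. La fonction $T$ est donn\'ee par une formule, et il suffit d'en comparer les z\'eros et les p\^oles. On en d\'eduit le Probl\`eme Inverse de Galois Faible sur les corps interm\'ediaires de toute extension galoisienne non s\'eparablement close d'un corps hilbertien.}

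\vskip 3mm
\centerline{\bf Abstract}
{\small We give a one-page proof of a theorem of Deschamps and Legrand: over an arbitrary field $k$, every finite group is the automorphism group of a finite separable extension of $k(T)$ that is regular over $k$. The function $T$ is given by a formula, and one only has to compare its zeros and poles. We deduce that the Weak Inverse Galois Problem has a positive answer over every field lying between a Hilbertian field and a Galois extension of it that is not separably closed. The other theorems in the introduction of Deschamps and Legrand follow.}

\partie{1.--- Introduction.}

The Inverse Galois Problem over a field $k$ (${\rm IGP}_{/k}$) asks for a Galois extension of $k$ with any prescribed finite group $G$. If normality is dropped, one gets the Weak Inverse Galois Problem (${\rm WIGP}_{/k}$), which asks for a finite separable extension $F/k$ with $\Aut(F/k)\cong G$. Its regular form (${\rm RWIGP}_{/k}$) asks for such an extension $E$ of $k(T)$ with $E/k$ regular, that is, with $E$ linearly disjoint from $\overline k$ over $k$.

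The ${\rm WIGP}_{/\Q}$ was solved by E.~Fried and J.~Koll\'ar \cite{FK78} and by M.~Fried \cite{Fri80} (see also \cite{Gey83}), and the case of Hilbertian fields by F.~Legrand and E.~Paran \cite{LP18}. M.~Fried's method also gives the RWIGP in characteristic zero. B.~Deschamps and F.~Legrand \cite{DL21} then settled the RWIGP over all fields\footnote{This is Th\'eor\`eme 1 of the arXiv text of February 2018, whose numbering we follow, and Th\'eor\`eme A of the published version.}:

\enonce{Theorem}{main} {\it Let $k$ be a field and $G$ a finite group. Then $k(T)$ has a finite separable extension $E$, regular over $k$, with $\Aut(E/k(T))\cong G$.}

Their proof uses Riemann's existence theorem, GAR realizations of alternating groups and, in characteristic $2$, an ${\rm M}_{23}$-cover of the affine line. Three other approaches have appeared since, each in the course of proving further results.

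\noindent $\bullet$ A.~Fehm, F.~Legrand and E.~Paran \cite{FLP19} and F.~Legrand \cite{Leg21} generalize the theorem along M.~Fried's lines. In \cite{Leg21}, one starts from a regular $S_n$-extension and removes the unwanted automorphisms with a cubic depending on a second variable. That variable is then eliminated by refined forms of Hilbert's irreducibility theorem, one for infinite $k$ and one for finite $k$.

\noindent $\bullet$ A.~Entin and C.~Tsang \cite{ET24} prove that $G$ is the quotient by $H$ of the normalizer of some subgroup $H$ of $S_n$, and likewise for $A_n$, when $n$ is large. The field theory is then very short \cite{Ent24}. The group theory rests on the Cornulier--Sambale realization of $G$ as an outer automorphism group and on a study of inner holomorphs.

\noindent $\bullet$ D.~Bragg \cite{Bra23} constructs curves with prescribed automorphism group. His first two steps are to obtain a curve with a free $G$-action by a Bertini argument, and then a map from it to ${\mathbb P}^1$ whose automorphism group is exactly $G$.

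Our proof is closest to Bragg's, and shares with it the idea of keeping the curve and choosing the map. Here the action need not be free, and the map is explicit. Take a regular Galois extension $E/k(x)$ whose group contains $G$, write $E^G=k(x,y)$, and put
\begin{equation}\label{T}
T=x^{m^2}\,(x+1)^m\,y
\end{equation}
with $m$ large. The order of $T$ at a place, written in base $m$, displays the orders of $x$, $x+1$ and $y$, as in Kronecker's substitution. This forces an automorphism fixing $T$ to fix $x$ and $y$. The full proof, including the construction of $E$, is in \S2. It needs no auxiliary cover, no second variable, no theorem of Hilbert or Bertini type, and no Riemann--Roch theorem.

In \S3, a single specialization gives the following statement, which to our knowledge is new.

\enonce{Theorem}{galois} {\it Let $k$ be a Hilbertian field and $N/k$ a Galois extension with $N\ne\ks$. Then the ${\rm WIGP}_{/L}$ has a positive answer for every field $L$ with $k\subseteq L\subseteq N$.}

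The condition $N\neq\ks$ is clearly necessary. The theorem applies to the solvable and Pythagorean closures of $\Q$, to its maximal pro-$p$-extensions, and to the field $\Q^{\rm tr}$ of totally real numbers. The last case is Th\'eor\`eme 2 of \cite{DL21}, obtained here without knowing the absolute Galois group of $\Q^{\rm tr}$.

In \S4 we recover Th\'eor\`emes 3 and 4 of \cite{DL21}, in the sharper forms given in \S5 of that paper and with no condition on the characteristic. For a class $\CC$ of finite groups, let $k^{\CC}$ be the compositum of the finite Galois extensions of $k$ with group in $\CC$.

\enonce{Theorem}{closure} {\it Let $k$ be Hilbertian, and let $\CC$ be a class closed under quotients that omits infinitely many alternating groups. Let $k\subseteq L\subseteq k^{\CC}$ and let $G$ be a finite group. Then $L$ has an infinite linearly disjoint sequence of finite separable extensions with automorphism group $G$.}

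\enonce{Theorem}{gap} {\it Let $k$ be Hilbertian, let $\Pi$ be a proper subset of the set of primes, and let $\CC$ be the class of finite groups whose order has all its prime factors in $\Pi$. Then the WIGP has a positive answer over $k^{\CC}$, while no non-trivial member of $\CC$ is a Galois group over $k^{\CC}$. In particular, each non-trivial finite group fails to be a Galois group over some field satisfying the WIGP.}

\partie{2.--- The regular problem from the point of view of valuations.}

In this section $k$ is any field, of characteristic $p\geq0$, and $x$ is an indeterminate. We prove the following more precise form of Theorem \ref{main}.

\enonce{Proposition}{key} {\it Let $E/k(x)$ be a finite Galois extension with $E/k$ regular, and let $G$ be a subgroup of $\Gal(E/k(x))$. Write $E^G=k(x,y)$ with $dy/dx\neq0$. Let $m$ be a sufficiently large integer, divisible by $p$ if $p>0$, and define $T$ by \eqref{T}. Then $T$ is transcendental over $k$, the extension $E/k(T)$ is separable of finite degree $>|G|$, and $\Aut(E/k(T))=G$.}

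Such a $y$ always exists: take a primitive element of $E^G/k(x)$, and add $x$ to it if its derivative vanishes.

\souspartie{2.1.--- Proof of Proposition \ref{key}.}

Let $\mathcal V$ be the set of surjective valuations $E^\times\to{\mathbb Z}$ that are trivial on $k$. An element of $E^\times$ has finitely many zeros and poles. If it has none, it is algebraic over $k$, and so lies in $k$ \cite[Chapter 1]{Sti09}. For $m$ large, we thus have $m>|G|$ and
$$|v(x+1)|<m/2,\qquad |v(y)|<m/2\qquad\hbox{for all }v\in\mathcal V.$$

\noindent $\bullet$ {\it Automorphisms.} The group $G$ fixes $T$. Conversely, let $\sigma$ be a $k$-automorphism of $E$ fixing $T$. For $v\in\mathcal V$, the valuation $w=v\circ\sigma$ belongs to $\mathcal V$, and the equality $w(T)=v(T)$ reads
$$m^2\big(w(x)-v(x)\big)+m\big(w(x+1)-v(x+1)\big)+\big(w(y)-v(y)\big)=0.$$
The third difference is a multiple of $m$ of absolute value less than $m$, so it is zero. After division by $m$, the same argument applies to the second. Hence all three vanish. As $v$ is arbitrary, there are $a,b,c\in k^\times$ with
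$$\sigma(x)=ax,\qquad \sigma(x+1)=b(x+1),\qquad \sigma(y)=cy.$$
From $ax+1=bx+b$ we get $a=b=1$, and then $\sigma(T)=T$ gives $c=1$. So $\sigma$ fixes $k(x,y)=E^G$ pointwise, that is, $\sigma\in G$.

\noindent $\bullet$ {\it Degree.} At a zero $v$ of $x$ we have $v(T)>m^2-m/2>|G|$. Hence $T$ is transcendental over $k$ and $E/k(T)$ is finite. Its degree is at least the ramification index $v(T)$.

\noindent $\bullet$ {\it Separability.} We may assume $p>0$. As $p$ divides $m$, we have
$$dT/dx=x^{m^2}(x+1)^m\,dy/dx\neq0.$$
Every $k$-derivation of $E$ is a multiple of $d/dx$, so no non-zero derivation of $E$ vanishes on $k(T)$. For a finite extension, this is equivalent to separability \cite[Chapter VIII, \S5]{Lan02}.\fin

\souspartie{2.2.--- Proof of Theorem \ref{main}.}

It remains to supply $E$. The existence of regular $S_n$-extensions is classical, and we include a proof for prime $n$.

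\enonce{Lemma}{Sn} {\it Let $n\geq5$ be a prime other than $p$, and let $g$ be a monic irreducible polynomial of degree $n-2$ over the prime field of $k$. Then $f(Z)=Z^2g(Z)-x$ has Galois group $S_n$ over $\overline k(x)$.}

\noindent{\bf Proof:} Since $-f$ is monic of degree $1$ in $x$, Gauss's lemma shows that $f$ is irreducible over $\overline k(x)$. It is separable because $p\nmid n$. The roots of $g$ are non-zero, and they are simple because prime fields are perfect. By Hensel's lemma, $f$ splits over $\overline k[[x]]$ into $n-2$ monic linear factors and a monic quadratic factor congruent to $Z^2$ modulo $x$. The latter is an Eisenstein polynomial, since $f(0)=-x$. So the Galois group of $f$ over $\overline k((x))$ is generated by a transposition. The group over $\overline k(x)$ is therefore transitive of prime degree and contains a transposition. Hence it is $S_n$.\fin

Choose such $n$ and $g$ with $n\geq|G|$, and let $E$ be the splitting field of $f$ over $k(x)$. Then
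$$n!=[E\overline k:\overline k(x)]\leq[E:k(x)]\leq n!,$$
so $E/k$ is regular and $\Gal(E/k(x))=S_n$. This group contains a copy of $G$, and Proposition \ref{key} gives Theorem \ref{main}.\fin

\partie{3.--- Galois extensions of a Hilbertian field.}

From now on $k$ is Hilbertian. We use this through the following standard property \cite[Corollary 12.2.3 and Lemma 13.1.1]{FJ08}, in which ${\bf U}=(U_1,\dots,U_d)$ is a tuple of indeterminates.

\noindent{\sc (hilb)} {\it Let $M/k$ be finite and separable, let $q\in M[{\bf U},X]$ be monic and separable in $X$, and let $0\neq e\in M[{\bf U}]$. There is ${\bf u}\in k^d$ such that $e({\bf u})\neq0$, the polynomial $q({\bf u},X)$ is separable, and specializing the roots identifies the Galois group of $q$ over $M({\bf U})$ with that of $q({\bf u},X)$ over $M$.}

Theorem \ref{galois} follows at once from the first assertion of the next proposition\footnote{Two devices in its proof are borrowed. Conjugate linear forms serve as independent variables in M.~Fried's proof \cite{Fri85} of Weissauer's theorem \cite{Wei82}, and commutators in wreath products are the tool of \cite{HJ91} and \cite{Har99}. The theorems of these papers are not used.}.

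\enonce{Proposition}{spec} {\it Let $N/k$ be Galois, let $k'/k$ be a finite separable extension not contained in $N$, and let $G$ be a finite group. There is $\theta\in\ks$ such that, for every field $L$ with $k\subseteq L\subseteq N$:

\noindent{\rm 1)} $\Aut(L(\theta)/L)\cong G$;

\noindent{\rm 2)} if $k'\cap N=k$, then $L(\theta)$ and $N$ are linearly disjoint over $L$.}

\noindent{\bf Proof:} $\bullet$ {\it The polynomial.} Take $E$ as in \S2.2, and apply Proposition \ref{key} to $E/k(x)$ and to $E\ks/\ks(x)$, with the same $y$ and $m$. Write $E=k(T,z)$ with $z$ integral over $k[T]$. Let $P(T,X)$ be the minimal polynomial of $z$, and let $\Gamma$ be its Galois group over $\ks(T)$.

The group $\Gamma$ is transitive on the roots, because $E/k$ is regular. The extension $E\ks/\ks(T)$ has exactly $|G|$ automorphisms, so {\it the stabilizer of a root fixes exactly $|G|$ roots}. Its degree exceeds $|G|$, so it is not Galois, and {\it $\Gamma$ is not abelian}.

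For $\sigma\in G$, write $\sigma(z)=r_\sigma(T,z)$ with $r_\sigma\in k(T)[X]$ of degree $<\deg_XP$. Choose $0\ne h\in k[T]$ such that the $r_\sigma$ lie in $k[T,1/h][X]$ and remain distinct at each $t\in\ks$ with $h(t)\ne0$. Then $G$ acts on $k[T,1/h][X]/(P)$. For such a $t$ and any field $F\supseteq k(t)$, it follows that
\begin{equation}\label{action}
G\hbox{ acts faithfully on the $F$-algebra }F[X]/(P(t,X)).
\end{equation}

\noindent $\bullet$ {\it The specialization.} Choose a finite Galois extension $M/k$ containing $k'$, large enough for $P$ to have group $\Gamma$ over $M(T)$. Let $\iota_1={\rm id},\iota_2,\dots,\iota_d$ be the $k$-embeddings of $k'$ in $M$, let $\omega_1,\dots,\omega_d$ be a basis of $k'/k$, and put $T_i=\sum_j\iota_i(\omega_j)U_j$. The matrix $(\iota_i(\omega_j))$ is invertible, so $M(T_1,\dots,T_d)=M({\bf U})$. The splitting fields of the $P(T_i,X)$ over the $M(T_i)$ are regular and algebraically independent over $M$, hence linearly disjoint over $M$ \cite[\S2.6]{FJ08}. So $\prod_iP(T_i,X)$ is separable, with group $\Gamma^d$ over $M({\bf U})$.

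By {\sc (hilb)}, there is $t=\sum_j\omega_ju_j\in k'$ with $h(t)\neq0$ such that
$$Q(X)=\prod_{i=1}^dP(\iota_i(t),X)\in k[X]$$
is separable, with group $B=\Gamma_1\times\dots\times\Gamma_d$ over $M$. Here $\Gamma_i$ acts as $\Gamma$ on the set $\Omega_i$ of roots of the $i$-th factor, and fixes the other roots.

Let $K$ be the splitting field of $Q$ over $M$. It is Galois over $k$. The group $W=\Gal(K/k)$ permutes the $\iota_i$ transitively, and it permutes the $\Omega_i$ and the $\Gamma_i$ in the same way. Pick $\theta\in\Omega_1$. An element of $W$ that fixes $\theta$ also fixes $\iota_1$, so $k'\subseteq k(\theta)$.

\noindent $\bullet$ {\it Passing to $N$.} The subgroup $V=\Gal(K/K\cap N)$ is normal in $W$, and so is $R=V\cap B$, which is the Galois group of $Q$ over $MN$. Since $k'\not\subseteq N$, the group $V$ moves $\iota_1$. Being normal, it moves every $\iota_i$. Given $i$, choose $\tau\in V$ with $\tau\Gamma_i\tau^{-1}=\Gamma_j$ and $j\neq i$. For $a,b\in\Gamma_i$, the element
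$$c=[a,\tau]=a\cdot(\tau a^{-1}\tau^{-1})\in\Gamma_i\times\Gamma_j$$
lies in $R$ and has $i$-th component $a$. Hence $[a,b]=[c,b]$ lies in $R$ too. Thus
\begin{equation}\label{comm}
R\hbox{ projects onto each }\Gamma_i\hbox{ and contains each }[\Gamma_i,\Gamma_i].
\end{equation}
In particular, $P(t,X)$ is irreducible over $MN$, and exactly $|G|$ elements of $\Omega_1$ lie in $MN(\theta)$. For $i\neq1$, the subgroup $[\Gamma_i,\Gamma_i]$ of $R$ fixes $\theta$. It fixes no element of $\Omega_i$, being a non-trivial normal subgroup of a transitive permutation group. So $Q$ has exactly $|G|$ roots in $MN(\theta)$, whence $|\Aut(L(\theta)/L)|\leq|G|$.

On the other hand, $L(\theta)\cong Lk'[X]/(P(t,X))$, so $G$ embeds in $\Aut(L(\theta)/L)$ by \eqref{action}. This proves 1). If $k'\cap N=k$, then
$$[N(\theta):N]=[Nk':N]\deg_XP=\deg Q\geq[L(\theta):L],$$
which proves 2).\fin

\noindent{\bf Remark:} In \cite{DL21}, the result on $\Q^{\rm tr}$ is proved for all fields whose absolute Galois group is freely generated by infinitely many involutions. Every finite group generated by involutions is a Galois group over such a field, and the same computation covers this case. Let $H\leq\Gamma$ be the stabilizer of a root, and let $V\leq\Gamma\wr{\mathbb Z}/2{\mathbb Z}$ be generated by the conjugates of the involution exchanging the two factors. Then $R=V\cap\Gamma^2$ satisfies \eqref{comm}. The group $H_1=R\cap(H\times\Gamma)$ contains $1\times[\Gamma,\Gamma]$ but not $[\Gamma,\Gamma]\times1$, so its normalizer in $V$ lies in $R$. In a Galois extension with group $V$, the fixed field of $H_1$ therefore has automorphism group $N_V(H_1)/H_1\cong N_\Gamma(H)/H\cong G$.

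\partie{4.--- Application to $\CC$-closures.}

We now apply \S3 to the Galois extension $k^{\CC}/k$. All that is needed is a finite separable extension of $k$ lying outside it.

\souspartie{4.1.--- Classes that omit alternating groups.}

The next lemma is well known. A version of it appears in \cite[\S4.1]{DL21}, where the commutator argument is attributed to M.~Shusterman.

\enonce{Lemma}{simple} {\it Let $\CC$ be closed under quotients, and let $k'/k$ be Galois with finite non-abelian simple group $S\notin\CC$. Then $k'\cap k^{\CC}=k$.}

\noindent{\bf Proof:} Otherwise, as $S$ is simple, $k'$ lies in a compositum $M=M_1\cdots M_r$ of Galois extensions of $k$ with groups in $\CC$. No $M_i$ contains $k'$, so each normal subgroup $\Gal(M/M_i)$ of $\Gal(M/k)$ maps onto $S$. If two normal subgroups map onto $S$, then so does their intersection, since it contains their commutator and $[S,S]=S$. Hence $\bigcap_i\Gal(M/M_i)=1$ maps onto $S$, which is absurd.\fin

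We also use the fact that {\it for $n\geq7$, the group $A_n$ is a Galois group over every Hilbertian field}. This follows by specialization from \cite[Theorem 15]{Bri04} in characteristic different from $2$, and from \cite[Lemmas 5 and 6]{SFr26} in characteristic $2$\footnote{The preprint \cite{SFr26} is needed only for cases that go beyond \cite{DL21}. In characteristic $2$, that paper assumes either that infinitely many of the omitted $A_n$ have odd $n$, or that $\overline{{\mathbb F}_2}\subseteq k$. The required realizations then come from \cite[Theorem 11]{Bri04} and \cite{AOS94} respectively.}.

\noindent{\bf Proof of Theorem \ref{closure}:} Suppose that the first $r\geq0$ terms $F_1,\dots,F_r$ of the sequence have been found. They lie in $LM_0$ for some finite Galois extension $M_0/k$. Let $\CC'$ be obtained by adding to $\CC$ the quotients of $\Gal(M_0/k)$. Then $N=k^{\CC'}$ contains $LM_0$. Choose $n\geq7$ with $A_n\notin\CC'$, and a Galois extension $k'/k$ with group $A_n$. By Lemma \ref{simple}, $k'\cap N=k$. Proposition \ref{spec} gives an extension $F_{r+1}=L(\theta)$ with automorphism group $G$. It is linearly disjoint over $L$ from $N$, and so from $F_1\cdots F_r$.\fin

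\noindent{\bf Remark:} To solve the ${\rm WIGP}_{/L}$ one only needs $F_1$. For this, it is enough that $\CC$ omit a single $A_n$ with $n\geq7$.

\souspartie{4.2.--- Fields that satisfy the WIGP but not the IGP.}

\noindent{\bf Proof of Theorem \ref{gap}:} The class $\CC$ is closed under subgroups, quotients and extensions. So, with $N=k^{\CC}$, all finite quotients of $\Gal(N/k)$ lie in $\CC$. For a large prime $n$, the group $S_n$ is not in $\CC$, and it is a Galois group over $k$ by Lemma \ref{Sn} and {\sc (hilb)}. Hence $N\neq\ks$, and Theorem \ref{galois} solves the ${\rm WIGP}_{/N}$.

Now let $K/N$ be Galois with group $G\in\CC$. The field $K$ has finitely many conjugates over $k$, each Galois over $N$ with group $G$. Their compositum $K'$ is Galois over $k$, and $\Gal(K'/N)$ embeds in a power of $G$. Every finite quotient of $\Gal(K'/k)$ is therefore in $\CC$. So $K'=N$, and $G$ is trivial.

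For the last assertion, take $k=\Q$ and let $\Pi$ be the set of prime divisors of the order of the given group.\fin

\end{document}
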